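\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\UV}{{\rm UV}}
\newcommand{\IR}{{\rm IR}}
\newcommand{\diag}{{\rm diag}}

\title{\bf Lepton Mixing after JUNO\\ in Holographic Composite Higgs Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Majorana neutrinos, all mixing matrices fixed by residual symmetries that generate a finite group are now excluded, the last surviving ones because they require $\sin^2\theta_{12}\geq 1/3$. We show that holographic composite Higgs models can escape this conclusion with a finite flavour group. The group contains two factors which act on different fields and are identified only along a common irreducible subgroup. Two copies of $\Delta(6n^2)$ sharing $\Delta(27)$ give a new series of mixing matrices with no continuous parameter, in which the bound on $\theta_{12}$ is replaced by a sum rule for the Dirac phase. For $n=30$ we obtain $\sin^2\theta_{12}=0.297$, $\sin^2\theta_{13}=0.0216$, $\sin^2\theta_{23}=0.496$ and $\delta=205^\circ$, each within $1.4\sigma$ of two global fits of December 2026. In a warped 5D model this result holds at tree level for unsuppressed brane masses and kinetic terms. The amplitudes for $\mu\to e\gamma$, $\mu\to3e$ and $\mu-e$ conversion, and the electric dipole moments generated in the lepton sector, vanish to all loop orders when the coupling responsible for neutrino masses is switched off.
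\end{abstract}

\section{Introduction}

Two of the three lepton mixing angles are now known at the percent level. The JUNO Collaboration has measured $\sin^2\theta_{12}=0.3036\pm0.0064$ \cite{JUNO}. Global fits \cite{NuFit,Bari} give $\sin^2\theta_{13}\simeq0.022$ and prefer a normally ordered spectrum, with $\theta_{23}$ not far from maximal and a Dirac phase $\delta$ around $210^\circ$.

These data are a problem for the most predictive use of discrete flavour symmetries. In this approach the mixing matrix follows entirely from the residual symmetries $G_e$ and $G_\nu$ of the charged lepton and neutrino mass matrices \cite{Lam,dATFH,KNS}. Fonseca and Grimus \cite{FG} have classified all such matrices for three Majorana neutrinos, assuming that $G_\nu=\Z_2\times\Z_2$ and that $G_e$ and $G_\nu$ generate a finite group. There are 17 sporadic patterns, which were already incompatible with the data in 2014, and one infinite series. The members of the series that were viable at that time obey
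\begin{equation}
\sin^2\theta_{12}=\frac{1}{3\cos^2\theta_{13}}\geq\frac13\,,
\label{TM2}
\end{equation}
which is more than five standard deviations above the present best fit. One can retreat to smaller residual symmetries, which leave one or two continuous parameters to be fitted, see \cite{FHZ,Dutta}. The closest work we know of in which a completely fixed pattern avoids (\ref{TM2}) is by Krishnan \cite{Krishnan}, who aligns flavons with the help of an auxiliary group. It gives $\sin^2\theta_{12}=0.318$, about $2.5\sigma$ too large.

Hagedorn and Serone \cite{HS1,HS2} realized the residual symmetry approach in Holographic Composite Higgs Models (HCHM), with $G_\nu$ preserved by the elementary sector and $G_e$ by the composite one.\footnote{See \cite{Csaki,dACS} for earlier warped models based on $A_4$.} Their patterns with $\theta_{13}\neq0$, derived from $\Delta(96)$ and $\Delta(384)$, satisfy (\ref{TM2}). Their scenario has two further limitations. The neutrino couplings in the composite sector have to be universal to better than $10\%$, although $G_e$ does not require this, or else an exchange symmetry has to be added. Moreover, Boundary Kinetic Terms (BKT) induce Lepton Flavour Violation (LFV). The bound $BR(\mu\to e\gamma)<1.5\times10^{-13}$ \cite{MEG} is close to the level at which, according to \cite{HS2}, the relevant BKT must be below $0.2$.

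It is known how to protect composite Higgs models against LFV and Electric Dipole Moments (EDMs) by means of CP and continuous flavour symmetries \cite{Redi,Frigerio,DiLecce}. These symmetries, however, do not determine the lepton mixing angles.

In this paper we construct HCHM with a finite flavour group in which the mixing matrix is completely fixed, agrees with the data, and is subject to neither of the above limitations. The flavour group contains two factors, $X$ and $X_S$. The lepton doublets form a triplet of $X$, while $X_S$ acts on gauge singlet fermions and contains $G_\nu$. The only coupling between the two sets of fields preserves a common subgroup $\Delta(27)$. Since this subgroup acts irreducibly, Schur's lemma fixes the coupling up to a factor. The matrices of $X$ and $X_S$ never act on the same field, so they need not generate a finite group, and the classification of \cite{FG} does not apply.

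For $X\cong X_S\cong\Delta(6n^2)$ the mixing matrix is a unitary circulant matrix times a maximal rotation. We derive an exact sum rule for the whole series and give a member with $n=30$ that matches all four mixing parameters. We also show that the amplitudes for muon LFV and the EDMs are proportional to the square of the coupling $\kappa$ that generates neutrino masses, with $\kappa^2\sim10^{-10}$. The tree-level mixing matrix, the sum rule and the selection rules are derived exactly, up to Planck-suppressed operators. For loop corrections to the mixing and for the residual LFV rates and EDMs we give order of magnitude estimates only.

Several ingredients are taken from the literature. The five-dimensional (5D) gauge structure and the breaking of flavour on the branes are those of \cite{HS1,HS2}. Products of flavour groups broken to a diagonal subgroup are used in \cite{Krishnan,VKZ}, and the combination of discrete groups with CP in \cite{FHZ,HLS}. A universal mixing of the lepton doublets and a CP-invariant composite sector are discussed in \cite{Redi,Frigerio,DiLecce,RW}. Neutrino masses arise from a variant of the inverse see-saw \cite{MV}, related to the warped constructions \cite{AOS,McDonald,FMS,AHV}. To our knowledge, the link between two differently oriented groups, the resulting mixing matrices and their sum rule are new.

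Section 2 describes the scenario in four dimensions. Section 3 contains the 5D model and its consequences for lepton mixing, LFV and EDMs, and section 4 our conclusions. The group theory we need is collected in the appendix.

\section{General Set-up}
\label{sec:setup}

We split the Lagrangian in the usual way \cite{ACP},
\begin{equation}
{\cal L}_{tot}={\cal L}_{el}+{\cal L}_{comp}+{\cal L}_{mix}\,.
\end{equation}
The composite sector is approximately conformal between a cut-off $\Lambda$, of the order of the Planck mass, and the TeV scale $m_\Psi$ of its resonances. In this range it is invariant under CP and under the finite group
\begin{equation}
G_f=H\times X\times X_S\times\Z_3\,.
\label{Gf}
\end{equation}
We regard $H$, $X$ and $X_S$ as groups of $3\times3$ matrices. The first is $H=\Delta(27)$, generated by
\begin{equation}
T=\begin{pmatrix}1&0&0\\0&\omega&0\\0&0&\omega^2\end{pmatrix},\qquad
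E=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix},\qquad \omega=e^{2\pi i/3}\,.
\label{TE}
\end{equation}
It acts irreducibly and contains $\omega{\bf 1}$. The groups $X$ and $X_S$ are finite subgroups of $SU(3)$ which contain $H$ and are closed under complex conjugation. In addition, $X_S$ contains a Klein group $G_\nu$ with generators
\begin{equation}
G_1=V\,\diag(1,-1,-1)\,V^\dagger\,,\qquad G_2=V\,\diag(-1,1,-1)\,V^\dagger\,,
\label{Klein}
\end{equation}
where $V$ is unitary and $VV^T\in X_S$.

The fermionic operators of the composite sector are listed in table \ref{tab:charges}. All of them are triplets. There are three triplets $\Psi_e^{(\alpha)}$, $\alpha=e,\mu,\tau$, which have different $\Z_3$ charges and can thus have different dimensions. The operators $\Psi_\nu$ and $\Psi_S$ are gauge singlets. We call all triplets other than $\Psi_S$ \emph{visible}.

\begin{table}[t]
\centering
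\begin{tabular}{|c|c|c|cccc|}\hline
4D & 5D & $SO(5)$ & $H$ & $X$ & $X_S$ & $\Z_3$\\ \hline
$l_L$, $\Psi_l$ & $\xi_l$ & {\bf 5} & {\bf 1} & {\bf 3} & {\bf 1} & $\omega$\\
$\Psi_e^{(\alpha)}$ & $\xi_e^{(\alpha)}$ & {\bf 10} & {\bf 3} & {\bf 1} & {\bf 1} & $\omega^{n_\alpha}$\\
$\Psi_\nu$ & $\xi_\nu$ & {\bf 1} & {\bf 1} & {\bf 3} & {\bf 1} & 1\\
$\Psi_S$ & $\xi_S$ & {\bf 1} & {\bf 1} & {\bf 1} & {\bf 3} & 1\\ \hline
\end{tabular}
\caption{\small Flavour quantum numbers of the 4D operators and of the corresponding 5D multiplets, with $(n_e,n_\mu,n_\tau)=(0,1,2)$.}
\label{tab:charges}
\end{table}

At the scale $m_\Psi$ the composite sector breaks $G_f$ to
\begin{equation}
G_\IR=\big\{(g,\,g,\,k,\,1):\ g\in H,\ k\in G_\nu\big\}\,.
\label{GIR}
\end{equation}
It also preserves a CP transformation, acting in flavour space as $\Psi\to\Psi^\star$ on the visible triplets and as $\Psi_S\to VV^T\Psi_S^\star$. The terms generated at the cut-off, ${\cal L}_{el}$ and ${\cal L}_{mix}$, may violate CP and are invariant under
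\begin{equation}
G_\UV=\big\{(t,\,CgC^\dagger,\,g,\,\zeta):\ t\in G_e,\ g\in H,\ \zeta\in\Z_3\big\}\,.
\label{GUV}
\end{equation}
Here $G_e$ is generated by $T$ and $\omega{\bf 1}$, and $C$ is a fixed element of $X$. The matrix $C$ is not a coupling. Like $V$, it labels one of the finitely many subgroups of $G_f$. Neither breaking is assumed to be small.

The elementary fields are the left-handed (LH) doublets $l_L$ and the right-handed (RH) charged leptons $l_R^\alpha$. Each $l_R^\alpha$ transforms under $G_\UV$ like the component $\alpha$ of the triplet $\Psi_e^{(\alpha)}$. The kinetic term of $l_L$ is universal, because $l_L$ is an irreducible triplet of $G_\UV$, and that of $l_R^\alpha$ is diagonal. The mixing terms allowed by $G_\UV$ are
\begin{equation}
{\cal L}_{mix}=\frac{\lambda_l}{\Lambda^{\gamma_l}}\,\bar l_L\Psi_l
+\sum_\alpha\frac{\lambda_\alpha}{\Lambda^{\gamma_\alpha}}\,\bar l_R^\alpha\big(\Psi_e^{(\alpha)}\big)_\alpha
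+\frac{\lambda_S}{\Lambda^{\gamma_S}}\,\bar\Psi_\nu\,C\,\Psi_S+h.c.
\label{Lmix}
\end{equation}
The second term has this form because the nine components of the $\Psi_e^{(\alpha)}$ carry nine different characters of $G_e\times\Z_3$. For the third, consider a general coupling $\bar\Psi_\nu K\Psi_S$. Invariance requires $(CgC^\dagger)^\dagger Kg=K$, which means that $C^\dagger K$ commutes with every $g\in H$. By Schur's lemma, $K\propto C$. We take this coupling to be irrelevant, $\gamma_S>0$, so that its value at the TeV scale,
\begin{equation}
\kappa=\lambda_S\Big(\frac{m_\Psi}{\Lambda}\Big)^{\gamma_S}\,,
\end{equation}
is naturally small. The phases of $\lambda_l$ and $\lambda_\alpha$ are absorbed in the elementary fields. The phase of $\kappa$ only multiplies the neutrino mass matrix as a whole, and we drop it.

In HCHM the leading approximation is the tree level in the theory of the resonances. Masses and mixing then follow from the terms bilinear in the fermions, with any number of derivatives and Higgs fields. The group $G_\IR$ restricts such terms in ${\cal L}_{comp}$ in three ways:
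\begin{itemize}
\item[i)] The element $g=\omega{\bf 1}$ forbids Majorana-type terms for the visible fields, as well as any term joining a visible field to $\Psi_S$.
\item[ii)] Any term $\bar\Psi\Psi'$ between visible triplets is proportional to the unit matrix, by Schur's lemma.
\item[iii)] Any term bilinear in $\Psi_S$ is diagonal in the components of $V^\dagger\Psi_S$, which carry three different real characters of $G_\nu$.
\end{itemize}
CP makes the coefficients in ii) and iii) real.

These facts determine the lepton mixing. The bilinear terms of the electrically charged fields, including (\ref{Lmix}), are diagonal in the triplet index. The charged fields thus fall into three decoupled sets, each with one light lepton. For the neutral fields we write
\begin{equation}
\psi=CV\psi'\quad\mbox{(all visible neutral triplets)}\,,\qquad \Psi_S=V\Psi_S'\,.
\label{rot}
\end{equation}
The terms in ii), the kinetic term of $l_L$ and the first term of (\ref{Lmix}) are unchanged. The terms in iii) become diagonal, and the last term of (\ref{Lmix}) becomes $\bar\Psi_\nu'\Psi_S'$. The second term of (\ref{Lmix}) contains no neutral field. The primed fields therefore also fall into three decoupled sets, $i=1,2,3$, each with one light neutrino. Gauge interactions are universal in the original basis, so the $W$ coupling between the charged set $\alpha$ and the neutral set $i$ is proportional to $(CV)_{\alpha i}$. Hence\footnote{The factor of proportionality is a wave function overlap. The three neutral sets are identical for $\kappa=0$ and the three charged sets for $\lambda_\alpha=0$. The overlap is thus universal, up to negligible terms of order $\kappa^2$ and $m_\tau^2/m_\Psi^2$.}
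\begin{equation}
U_{PMNS}=C\,V\,.
\label{UPMNS}
\end{equation}
We have not expanded in the symmetry breaking terms or in the Higgs vacuum expectation value (VEV) $v_H$. As always in this approach, the order of the rows and columns depends on the masses, which are not predicted. Their size is
\begin{equation}
M_{l,\alpha}\sim v_H\lambda_l\lambda_\alpha\Big(\frac{m_\Psi}{\Lambda}\Big)^{\gamma_l+\gamma_\alpha},\qquad
m_i\sim\kappa^2\lambda_l^2\Big(\frac{m_\Psi}{\Lambda}\Big)^{2\gamma_l}\frac{v_H^2}{m_\Psi}\,.
\end{equation}
The charged lepton hierarchy and the smallness of neutrino masses are thus both due to anomalous dimensions.

The light mass matrices have the residual symmetries $T$ and $CG_\nu C^\dagger$. If $X$ and $X_S$ are the same group of matrices, these symmetries lie in $X$ and we recover the patterns of \cite{FG}. Otherwise $CG_{1,2}C^\dagger$ are products of matrices from two different groups. Together with $T$ they can generate an infinite group, even though $G_f$ is finite.

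\section{5D Realization}
\label{sec:5D}

We use the gauge-Higgs unification model of \cite{HS1,HS2}, with metric $ds^2=(R/z)^2(dx^2-dz^2)$. The bulk gauge group $SO(5)\times U(1)$ is broken to the electroweak group on the UV brane at $z=R$, and to $SO(4)\times U(1)$ on the IR brane at $z=R'$. The bulk preserves $G_f$ and CP, the UV brane $G_\UV$, and the IR brane $G_\IR$ and CP.

Let $n$ be a multiple of six. We realize $\Delta(6n^2)$ as the group of matrices with unit determinant which have one non-zero entry in each row and column, equal to an $n$-th root of unity. We choose
\begin{equation}
X_S=\Delta(6n^2)\,,\qquad X=F\,\Delta(6n^2)\,F^\dagger\,,\qquad
F=\frac{1}{\sqrt3}\begin{pmatrix}1&1&1\\1&\omega&\omega^2\\1&\omega^2&\omega\end{pmatrix}.
\label{XXS}
\end{equation}
The subgroups are specified by two diagonal elements $P$ and $Q$ of $\Delta(6n^2)$,
\begin{equation}
C=FPF^\dagger\,,\qquad
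V=\frac{Q}{\sqrt2}\begin{pmatrix}1&0&1\\0&\sqrt2&0\\-1&0&1\end{pmatrix}.
\label{CV}
\end{equation}
We check in the appendix that all requirements of section \ref{sec:setup} are met.

The bulk fermions are given in table \ref{tab:charges} and are neutral under the $U(1)$. Their mass parameters are $c_l$, $c_\alpha$, $c_\nu$ and $c_S$, defined so that a massless LH mode has the profile $z^{2-c}$. Under $SO(4)$, $\xi_l$ consists of a bidoublet $[\tilde L_1,L]$ and a singlet $\hat\nu$. Each $\xi_e^{(\alpha)}$ contains a bidoublet $[\tilde L_2^{(\alpha)},\hat L^{(\alpha)}]$ and a field $e^{(\alpha)}$ with the gauge charges of a RH charged lepton. We also write $\xi_\nu=\nu$ and $\xi_S=S$. The (UV, IR) boundary conditions of the LH components are
\begin{equation}
L\,(++)\,,\qquad \tilde L_1,\hat\nu\,(-+)\,,\qquad e^{(\alpha)}_\alpha\,(--)\,,\qquad \nu\,(+-)\,,\qquad S\,(-+)\,,
\label{bc}
\end{equation}
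and $(+-)$ for all other components of $\xi_e^{(\alpha)}$. A minus sign denotes a Dirichlet condition, and RH components have the opposite signs. The zero modes are those of the Standard Model leptons. We take $c_l$ slightly above $1/2$, $c_\alpha<-1/2$ and $-1/2<c_\nu<c_S<1/2$.

According to i)--iii), the mass terms allowed on the IR brane are
\begin{equation}
-{\cal L}_\IR=\Big(\frac{R}{R'}\Big)^4\Big[\sum_\alpha m^l_\alpha\Big(\overline{\tilde L}_{1L}\tilde L^{(\alpha)}_{2R}+\overline{L}_L\hat L^{(\alpha)}_R\Big)
+m^\nu\,\overline{\hat\nu}_L\nu_R+\frac12\,\overline{S}_L\,Vm^SV^TS_L^c+h.c.\Big],
\label{LIR}
\end{equation}
where triplet indices are contracted, $m^S=\diag(m^S_1,m^S_2,m^S_3)$ and all parameters are real. On the UV brane the centres of $G_e$ and $H$ forbid Majorana terms and terms joining $\xi_e^{(\alpha)}$ to other multiplets. The group $G_e\times\Z_3$ forbids masses among the $\xi_e^{(\alpha)}$, and $\Z_3$ forbids $\bar\nu_L\hat\nu_R$. This leaves
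\begin{equation}
-{\cal L}_\UV=m_\UV\,\bar\nu_L\,C\,S_R+h.c.\,,\qquad \kappa\equiv m_\UV\Big(\frac{R}{R'}\Big)^{c_S-c_\nu}\,.
\label{LUV}
\end{equation}

We allow all BKT compatible with the symmetries. Those on the IR brane obey i)--iii). On the UV brane the BKT of $\xi_l$, $\xi_\nu$ and $\xi_S$ are universal, and those of $\xi_e^{(\alpha)}$ are real and diagonal. The rotation (\ref{rot}) then diagonalizes the complete quadratic action of the neutral fields, with one exception: the UV BKT of the neutral components of $\xi_e^{(\alpha)}$. These components have profiles $z^{2-c_\alpha}$ near the UV brane, so their BKT are weighted by $(R/R')^{1-2c_\alpha}<(R/R')^2\sim10^{-30}$. Up to this effect, (\ref{UPMNS}) holds at tree level with all Kaluza-Klein modes included.

It is useful to have explicit mass formulae at leading order in the Higgs VEV $h$, measured in units of the Higgs decay constant. We omit the BKT, which only change normalizations, and define
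\begin{equation}
f_c^2=\frac{1-2c}{1-(R/R')^{1-2c}}\,,\qquad
\chi_c(z)=\frac{1}{\sqrt{R'}}\Big(\frac zR\Big)^2\Big(\frac{z}{R'}\Big)^{-c}\,,
\end{equation}
so that $f_c\chi_c$ is a normalized zero mode. The terms (\ref{LIR}) impose $\hat L^{(\alpha)}_L=m^l_\alpha L_L$ and $\nu_L=m^\nu\hat\nu_L$ at $z=R'$ \cite{HS1}. The doublet zero mode is therefore
\begin{equation}
L_L=\frac{f_{c_l}}{\sqrt\rho}\,\chi_{c_l}\,l_L^{(0)}\,,\qquad
\hat L_L^{(\alpha)}=m^l_\alpha\frac{f_{c_l}}{\sqrt\rho}\,\chi_{c_\alpha}\,l_L^{(0)}\,,\qquad
\rho=1+\sum_\alpha\Big(m^l_\alpha\frac{f_{c_l}}{f_{c_\alpha}}\Big)^2.
\end{equation}
In contrast to \cite{HS2}, $\rho$ carries no flavour index. The overlap of $\hat L_L^{(\alpha)}$ with the RH zero mode is the same as in \cite{HS2} and gives
\begin{equation}
M_{l,\alpha\beta}=\frac{h}{\sqrt2R'}\,f_{c_l}f_{-c_\alpha}\frac{m^l_\alpha}{\sqrt\rho}\,\delta_{\alpha\beta}\,.
\label{Ml}
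\end{equation}

For neutrinos we move the Higgs VEV to the IR brane by a gauge transformation. There it rotates the neutral component of $L_L$ into $\hat\nu_L$ with amplitude $h/\sqrt2$. The IR boundary condition passes this component to $\nu_L$. The UV boundary condition following from (\ref{LUV}), $S_L=m_\UV C^\dagger\nu_L$, passes it on to $S_L$. Up to overall phases,
\begin{equation}
\nu_L=N\chi_{c_\nu}\,\nu_L^{(0)}\,,\qquad S_L=\kappa N\chi_{c_S}\,C^\dagger\nu_L^{(0)}\,,\qquad N=\frac{h\,m^\nu f_{c_l}}{\sqrt{2\rho}}\,.
\end{equation}
Inserting $S_L$ in the last term of (\ref{LIR}) we find
\begin{equation}
M_\nu=\frac{\kappa^2h^2f_{c_l}^2(m^\nu)^2}{2\rho R'}\;(CV)\,m^S\,(CV)^T\,,
\label{Mnu}
\end{equation}
in agreement with (\ref{UPMNS}).

As a reference point we take $c_l=0.52$, $h=1/3$ and $\log(R'/R)=35$, as in \cite{HS2}, with $1/R'=1.5$ TeV and $m^l_\alpha=m^\nu=m^S_3=m_\UV=1$. Then $f_{c_l}^2=0.013$, and the tau mass gives $f^2_{-c_\tau}\simeq2\times10^{-3}$, or $c_\tau\simeq-0.56$. A neutrino mass $m_3=0.05$ eV requires
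\begin{equation}
\kappa^2\simeq5\times10^{-11}\,,\qquad c_S-c_\nu\simeq0.34\,.
\label{kappa}
\end{equation}
The gauge couplings of the LH leptons deviate from their standard values by a universal amount of order $h^2f_{c_l}^2\sim10^{-3}$, which decreases rapidly with $c_l$. We do not reanalyze flavour conserving electroweak constraints, since (\ref{UPMNS}) and the selection rules below hold for any $h$, $c_l$ and $R'$.

\subsection{Lepton Mixing}

We first derive a relation which holds for all $n$, $P$ and $Q$. Writing $U=U_{PMNS}$ and $Q=\diag(Q_1,Q_2,Q_3)$, we get from (\ref{CV})
\begin{equation}
U_{\alpha1}=\frac{Q_1C_{\alpha1}-Q_3C_{\alpha3}}{\sqrt2}\,,\qquad
U_{\alpha2}=Q_2C_{\alpha2}\,,\qquad
U_{\alpha3}=\frac{Q_1C_{\alpha1}+Q_3C_{\alpha3}}{\sqrt2}\,.
\label{Ugen}
\end{equation}
Define
\begin{equation}
p_\alpha=|U_{\alpha2}|^2\,,\qquad D_\alpha=|U_{\alpha1}|^2-|U_{\alpha3}|^2\,,\qquad z_\alpha=Q_1^\star Q_3\,C_{\alpha1}^\star C_{\alpha3}\,,
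\end{equation}
and let $(\alpha,\beta,\gamma)$ be a permutation of $(e,\mu,\tau)$. Equation (\ref{Ugen}) gives ${\rm Re}\,z_\alpha=-D_\alpha/2$. The matrix $C$ is circulant, so each of its rows has the same three entries as its second column. This implies $|z_\alpha|^2=p_\beta p_\gamma$ and thus
\begin{equation}
({\rm Im}\,z_\alpha)^2=p_\beta p_\gamma-\frac14D_\alpha^2\,.
\label{Imz}
\end{equation}
Unitarity gives $\sum z_\alpha=0$, $\sum D_\alpha=0$ and $\sum p_\alpha=1$. Now the function $\lambda(A_\alpha)=\sum A_\alpha^2-2\sum_{\alpha<\beta}A_\alpha A_\beta$ vanishes on the squares of any three numbers that add up to zero. We apply it to (\ref{Imz}) and use $\lambda(D_\alpha^2)=0$ and $D_\alpha^2-D_\beta^2-D_\gamma^2=2D_\beta D_\gamma$. The result is $\lambda(p_\beta p_\gamma)=\sum_\alpha p_\beta p_\gamma D_\beta D_\gamma$, that is
\begin{equation}
\Big(\sum_{\alpha<\beta}p_\alpha p_\beta\Big)^2-4\,p_ep_\mu p_\tau=\sum_{\alpha<\beta}p_\alpha p_\beta D_\alpha D_\beta\,.
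\label{sumrule}
\end{equation}
This sum rule takes the place of (\ref{TM2}).

To express it in the standard parametrization, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, let $(a,p,r)=(c_{12}^2c_{13}^2,\,s_{12}^2c_{13}^2,\,s_{13}^2)$ be the squared moduli of the first row of $U$, and
\begin{align}
u&=\tfrac12(p_\mu-p_\tau)=\tfrac12\big(c_{12}^2-s_{12}^2s_{13}^2\big)\cos2\theta_{23}-s_{12}c_{12}s_{13}\sin2\theta_{23}\cos\delta\,,\nonumber\\
w&=|U_{\tau3}|^2-|U_{\mu3}|^2=c_{13}^2\cos2\theta_{23}\,,\qquad q=p_\mu p_\tau=\tfrac14(1-p)^2-u^2\,.
\end{align}
Substituting $p_{\mu,\tau}=(1-p)/2\pm u$, $D_e=a-r$ and $D_{\mu,\tau}=-(a-r)/2\pm(w-u)$ in (\ref{sumrule}) gives
\begin{equation}
\big[4p(1-r)-ar\big]u^2-2\big[p(a-r)+q\big]uw+q\,w^2=\frac14(1-p)(9p-1)\,ar\,.
\label{sumrule2}
\end{equation}
For maximal $\theta_{23}$ this reduces to
\begin{equation}
\cos^2\delta=\frac{(1-r)^2(1-p)(9p-1)}{4p\,[4p(1-r)-ar]}\,.
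\label{cosdelta}
\end{equation}
With the best fit values $s_{12}^2=0.3038$ and $s_{13}^2=0.02237$ \cite{NuFit}, the solution of (\ref{sumrule2}) with $\cos\delta<0$ is
\begin{equation}
|\delta-180^\circ|\simeq40^\circ,\ 31^\circ,\ 25^\circ,\ 9^\circ\qquad\mbox{for}\qquad s_{23}^2=0.45,\ 0.48,\ 0.50,\ 0.55\,.
\label{deltas}
\end{equation}
The best fit point of \cite{NuFit}, $s_{23}^2=0.480$ and $\delta=211^\circ$, lies on this curve, although its errors are still large. The second octant, preferred in \cite{Fit3}, corresponds to $\delta$ closer to $180^\circ$. A second solution, with $\cos\delta>0$, is obtained by exchanging $\mu$ and $\tau$.

So far we have assigned the middle column of (\ref{Ugen}) to the second mass eigenstate. If it is assigned to the first, $a$ and $p$ are exchanged in (\ref{cosdelta}), and $|\cos\delta|\simeq0.47$ instead of $0.91$. It cannot be assigned to the third. Indeed, $\sum z_\alpha=0$ requires $\sqrt{p_\mu p_\tau}\leq\sqrt{p_e}\,(\sqrt{p_\mu}+\sqrt{p_\tau})$, and for the measured third column the two sides are about $0.49$ and $0.21$.

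We now turn to an explicit pattern. Let $P\propto\diag(e^{i\psi},1,1)$ and $Q=\diag(e^{-i\phi/2},1,e^{i\phi/2})$. Up to an overall phase, the diagonal and off-diagonal entries of $C$ are $x=(2+e^{i\psi})/3$ and $y=(e^{i\psi}-1)/3$, and
\begin{equation}
U=\frac{1}{\sqrt2}\begin{pmatrix}
x-e^{i\phi}y&\sqrt2\,y&x+e^{i\phi}y\\
y-e^{i\phi}y&\sqrt2\,x&y+e^{i\phi}y\\
y-e^{i\phi}x&\sqrt2\,y&y+e^{i\phi}x\end{pmatrix}
\diag\big(e^{-i\phi/2},1,e^{-i\phi/2}\big)\,.
\label{Uex}
\end{equation}
Using $9|x|^2=5+4\cos\psi$, $9|y|^2=2-2\cos\psi$ and $9x^\star y=\cos\psi-1+3i\sin\psi$, we find
\begin{align}
s_{13}^2&=\frac{7+2\cos\psi}{18}-\frac{(1-\cos\psi)\cos\phi+3\sin\psi\sin\phi}{9}\,,\nonumber\\
s_{12}^2&=\frac{2(1-\cos\psi)}{9\,c_{13}^2}\,,\qquad\qquad s_{23}^2=(1+\cos\phi)\,s_{12}^2\,,\label{angles}\\
J&=-{\rm Im}\big(U_{e1}U_{\mu3}U_{e3}^\star U_{\mu1}^\star\big)=-\frac{1}{27}(1+2\cos\psi)(1-\cos\psi)\sin\phi\,,\nonumber
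\end{align}
where $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$ is the Jarlskog invariant. Tri-bimaximal mixing corresponds to $(\psi,\phi)=(2\pi/3,\pi/3)$. Lowering both angles by $\pi/15$ gives $\psi=3\pi/5$ and $\phi=4\pi/15$, which is realized for
\begin{equation}
n=30\,,\qquad P=\diag(\eta^6,\eta^{-3},\eta^{-3})\,,\qquad Q=\diag(\eta^{-2},1,\eta^2)\,,\qquad\eta=e^{2\pi i/30}\,.
\label{n30}
\end{equation}
In this case $\cos\psi=(1-\sqrt5)/4$, $|U_{e2}|^2=|U_{\tau2}|^2=(3+\sqrt5)/18$, and
\begin{equation}
\big(|U_{\alpha i}|^2\big)\simeq\begin{pmatrix}0.68747&0.29089&0.02164\\0.09625&0.41821&0.48554\\0.21629&0.29089&0.49282\end{pmatrix},\qquad
J=-\frac{1}{54}\sin\frac{4\pi}{15}\simeq-0.0138\,.
\label{Unum}
\end{equation}
This corresponds to $\cos\delta=-0.908$ and $\sin\delta=-0.418$. The complex conjugate choice of $P$ and $Q$ reverses the sign of $\delta$. Since $m^S$ is real, (\ref{Uex}) also fixes the Majorana phases, up to the signs of the $m^S_i$.

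Table \ref{tab:fit} compares the pattern with the data. Each of the four parameters is within $1.4\sigma$ of both fits. We stress that (\ref{n30}) was selected in view of the data, as is customary for the groups in this approach. We do not claim that $n=30$ is the smallest viable value. The sum rule (\ref{sumrule}) does not depend on this selection.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}\hline
& $\sin^2\theta_{12}$ & $\sin^2\theta_{13}$ & $\sin^2\theta_{23}$ & $\delta/{}^\circ$\\ \hline
$\Delta(384)$, {\tt M3} \cite{HS2} & 0.337 & 0.011 & 0.42 & $\sin\delta=0$\\
Krishnan \cite{Krishnan} & 0.3181 & 0.02233 & 0.5 & 270\\
Pattern (\ref{n30}) & {\bf 0.2973} & {\bf 0.02164} & {\bf 0.4963} & {\bf 204.7}\\ \hline
NuFit 7.0 \cite{NuFit} & $0.3038^{+0.0054}_{-0.0056}$ & $0.02237^{+0.00052}_{-0.00060}$ & $0.480^{+0.025}_{-0.015}$ & $211^{+27}_{-39}$\\
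pull of (\ref{n30}) & $-1.2$ & $-1.2$ & $+0.7$ & $-0.2$\\ \hline
Capozzi et al.\ \cite{Bari} & $0.3047^{+0.0057}_{-0.0054}$ & $0.02218^{+0.00055}_{-0.00056}$ & $0.491^{+0.048}_{-0.021}$ & $213^{+28}_{-24}$\\
pull of (\ref{n30}) & $-1.4$ & $-1.0$ & $+0.1$ & $-0.4$\\ \hline
\end{tabular}
\caption{\small Completely fixed mixing patterns and global fits for normal ordering. For \cite{NuFit} we use the variant that includes the tabulated atmospheric data. A pull is the distance from the best fit in units of the $1\sigma$ error on the relevant side. Correlations are not taken into account.}
\label{tab:fit}
\end{table}

One can check directly that this pattern is outside the classification of \cite{FG}. The matrix $CG_2C^\dagger$ has entries $2U_{\alpha2}U_{\beta2}^\star-\delta_{\alpha\beta}$, so that
\begin{equation}
{\rm Tr}\big(T\,CG_2C^\dagger\big)=2\big(p_e+\omega p_\mu+\omega^2p_\tau\big)=\omega\Big(1-\frac{\sqrt5}{3}\Big)\,.
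\end{equation}
The trace of a matrix of finite order is an algebraic integer, and $\sqrt5/3$ is not one, because its square is $5/9$. The product $TCG_2C^\dagger$ thus has infinite order.

Finally, we estimate the loop corrections. A relative perturbation $\epsilon$ of $M_\nu$ shifts $\theta_{12}$, the most sensitive angle, by up to about $\epsilon\,m_3/(m_2-m_1)$. For a hierarchical, normally ordered spectrum this is $6\epsilon$, to be compared with an experimental error of $6\times10^{-3}$. The sensitivity grows if the spectrum is more degenerate. There are two sources of $\epsilon$.

Gauge and Higgs interactions respect a common $U(3)$ rotation of the visible triplets. At order $\kappa^2$ their loops change the flavour structure of (\ref{Mnu}) only through the UV boundary conditions of $e^{(\alpha)}$. For a coupling $Y\simeq3$ among the resonances we expect $\epsilon\sim Y^2f_{-c_\tau}^2/(16\pi^2)\sim10^{-4}$, which is negligible.

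Four-fermion operators, instead, need only respect the discrete group, as in any model of this type. They contribute to $M_\nu$ when two legs are joined by a lepton number violating propagator. This propagator has to cross the bulk and is exponentially damped for momenta above $1/R'$. Na\"{\i}ve dimensional analysis then gives $\epsilon\sim(\Lambda_\IR R')^{-3}$, where $\Lambda_\IR$ is the cut-off at the IR brane. This effect is not calculable. It may reach the present error on $\theta_{12}$ for $\Lambda_\IR R'\simeq10$ and falls quickly for a higher cut-off.

\subsection{LFV Processes}

Consider the theory at $\kappa=0$, where $\xi_S$ does not mix with the visible fields. We neglect operators with four or more fermions on the UV brane, which are suppressed by the Planck mass. Let $T$ act on all visible triplets. This transformation belongs to $G_\IR$, so it is a symmetry of the bulk and of the IR brane, including operators of any dimension. On the UV brane its action on $\xi_e^{(\alpha)}$ belongs to $G_e$, and its action on $\xi_l$ and $\xi_\nu$ leaves their universal BKT invariant. It is therefore an exact $\Z_3$ symmetry, known as lepton triality \cite{Ma}, under which $e$, $\mu$ and $\tau$ have charges $1$, $\omega$ and $\omega^2$. It forbids $l_\alpha\to l_\beta\gamma$, $\mu\to3e$, $\mu-e$ conversion and flavour changing decays of the $Z$ and of the Higgs into two leptons, to all loop orders. In the models of \cite{HS2} the corresponding symmetry is broken by the UV BKT of the lepton doublets.

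These amplitudes also vanish at first order in $\kappa$. At $\kappa=0$ the group $G_\nu$, acting on $\xi_S$ alone, is an exact symmetry as well, and no component of $V^\dagger\xi_S$ is invariant under it. A single insertion of (\ref{LUV}) thus cannot contribute to an amplitude without external $\xi_S$ fields. The amplitudes start at order $\kappa^2$, like the neutrino masses.

To estimate their size we multiply a generic one-loop dipole coefficient, $e\,m_\mu Y^2/(16\pi^2m_\Psi^2)$, by $\kappa^2$. For $Y=3$, $m_\Psi=2$ TeV and $\kappa$ as in (\ref{kappa}),
\begin{equation}
BR(\mu\to e\gamma)\sim\frac{3\alpha_{em}}{16\pi}\Big(\frac{Y^2\kappa^2}{G_Fm_\Psi^2}\Big)^2\lesssim10^{-25}\,.
\end{equation}
The rates of $\mu\to3e$ and $\mu-e$ conversion carry the same factor $\kappa^4$. Muon LFV therefore puts no constraint on the BKT.

Triality allows the decays $\tau^-\to\mu^+e^-e^-$ and $\tau^-\to e^+\mu^-\mu^-$. At $\kappa=0$ the terms bilinear in the fermions conserve each lepton flavour separately, so these decays require four-fermion operators suppressed by the cut-off.

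\subsection{EDMs}

The bulk and the IR brane preserve CP by assumption. At $\kappa=0$ the UV brane preserves it accidentally. It then has no mass terms, the boundary conditions (\ref{bc}) are CP invariant, and $G_\UV$ forces all BKT to be diagonal and hence real. The BKT of $\xi_S$ is universal, so it is insensitive to the matrix $VV^T$ in the CP transformation. The lepton sector thus generates no EDM at $\kappa=0$, at any loop order. The CP violation in (\ref{Unum}) is a collective effect, which needs the coupling (\ref{LUV}) together with the IR terms.

The first order in $\kappa$ vanishes by the same argument as above. With the same parameters we estimate
\begin{equation}
d_e\sim\frac{e\,m_e}{16\pi^2}\frac{Y^2}{m_\Psi^2}\,\kappa^2\sim10^{-35}\ e\,{\rm cm}\,,
\end{equation}
more than five orders of magnitude below the bound $|d_e|<4.1\times10^{-30}\,e$ cm \cite{Roussy}. Contributions from the quark sector depend on how that sector is realized and are not included.

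\section{Conclusions}

We have shown that a finite flavour group can fix the whole lepton mixing matrix in HCHM without leading to the excluded relation (\ref{TM2}). It suffices that two factors of the group act on different fields and are identified only along an irreducible subgroup. Two copies of $\Delta(6n^2)$ linked by $\Delta(27)$ give the sum rule (\ref{sumrule}) and, for $n=30$, a pattern in agreement with all measured mixing parameters. Compared with \cite{HS2}, no approximate universality or exchange symmetry is needed on the IR brane, and the BKT neither shift the mixing angles nor induce $\mu\to e\gamma$. The charged lepton mass hierarchy is still explained by localization in the extra dimension.

The price is a larger model. For $n=30$ each of $X$ and $X_S$ has order 5400. We impose CP in the bulk and on the IR brane, and we need two more adjoints and one more singlet of $SO(5)$ per generation. As in \cite{HS2}, the residual symmetries are postulated and the neutrino masses are not predicted.

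The scenario can be tested soon. The pattern (\ref{n30}) will be ruled out if the central value of $\sin^2\theta_{12}$ stays at $0.304$ while its error drops to about $0.002$, unless the cut-off of the 5D theory is low. Measurements of $\theta_{23}$ and $\delta$ at DUNE and Hyper-Kamiokande will test the whole series through (\ref{sumrule2}). Any signal of $\mu\to e\gamma$, $\mu\to3e$ or $\mu-e$ conversion at the planned experiments would exclude the model.

\appendix

\section{Group Theory of $\Delta(27)$ and $\Delta(6n^2)$}

The matrices (\ref{TE}) obey $T^3=E^3={\bf 1}$ and $TE=\omega ET$. They generate the 27 elements $\omega^jT^kE^l$. A matrix that commutes with $T$ is diagonal, and if it also commutes with $E$ it is a multiple of the identity. This is the form of Schur's lemma used in the text.

For even $n$, each of the six permutation matrices can be dressed with $n$-th roots of unity in $n^2$ ways such that the determinant is one. This gives the $6n^2$ elements of $X_S=\Delta(6n^2)$. The group is closed under complex conjugation, and it contains $T$ and $E$ if $n$ is also a multiple of three.

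The matrix $F$ in (\ref{XXS}) satisfies
\begin{equation}
FEF^\dagger=T\,,\qquad FT^\dagger F^\dagger=E\,,\qquad F^\star=F\,\Pi\,,
\end{equation}
where $\Pi$ exchanges the second and third components. The first two relations show that $X=FX_SF^\dagger$ contains $H$. The third, together with $\Pi X_S\Pi=X_S$, shows that $X$ is closed under complex conjugation. Complex conjugation is thus an automorphism of $G_f$ which maps each representation in table \ref{tab:charges} to its conjugate, as required for a consistent definition of CP \cite{FHZ,HLS}.

For $P=\diag(P_0,P_1,P_2)\in X_S$, the matrix $C=FPF^\dagger$ belongs to $X$ and has entries
\begin{equation}
C_{jk}=\frac13\sum_{l=0}^2P_l\,\omega^{(j-k)l}\,.
\end{equation}
They depend only on $j-k$ modulo three, so $C$ is circulant.

With $V$ as in (\ref{CV}), the generators (\ref{Klein}) are
\begin{equation}
G_1=-\begin{pmatrix}0&0&Q_1Q_3^\star\\0&1&0\\Q_1^\star Q_3&0&0\end{pmatrix},\qquad G_2=\diag(-1,1,-1)\,.
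\end{equation}
Both have unit determinant and belong to $X_S$ for even $n$. Finally, $VV^T=Q^2\in X_S$. The CP transformation preserved on the IR brane is thus the bulk one combined with an element of $G_f$.

\end{document}
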